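\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\BVr}{\BV^{r}([0,T];\HH)}
\newcommand{\V}{\operatorname{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tv}[1]{\lvert #1\rvert}
\newcommand{\opint}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title[$\BV$-norm continuity of the play operator]
{A short proof of the $\BV$-norm continuity\\ of the play operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

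\begin{abstract}
We give a short proof of a theorem of Kopfov\'a and Recupero: the play
operator with an arbitrary closed convex characteristic in a Hilbert space is
continuous in the $\BV$-norm. The proof rests on the parallelogram law and the
lower semicontinuity of the variation.
\end{abstract}

\maketitle

\section{Introduction}

A basic constitutive law in elasto-plasticity and in the theory of hysteresis
is the following one (cf. \cite{KraPok89,Kre96}). A nonempty closed convex set
$\Z$ in a real Hilbert space $\HH$ is fixed, and an \emph{input}
$u:[0,T]\to\HH$ is split into a sum $u=x+y$, where $x$ starts from a given
point $z_0\in\Z$ and
\begin{equation}\label{classical}
  x(t)\in\Z,\qquad \ip{z-x(t)}{y'(t)}\le0\quad\forall z\in\Z .
\end{equation}
The map $\Pl:(z_0,u)\mapsto y$ is the \emph{play operator}. Since
\eqref{classical} is Moreau's sweeping process for the translated set
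$u(t)-\Z$, the theory of \cite{Mor77} defines $\Pl$ for all right continuous
inputs of bounded variation, with $y'$ replaced by a density of the measure
$\D y$.

We are concerned with the continuity of $\Pl$ in the $\BV$-norm. For
absolutely continuous inputs and separable $\HH$ this property is due to
Krej\v{c}\'{\i} \cite{Kre91,Kre96}. For $\BV$ inputs and smooth $\Z$, local
Lipschitz estimates were found in \cite{BroKreSch04,KreRoc11}. The general
case, with no restriction on $\Z$, on $\HH$, or on the jumps of the input, was
settled by Kopfov\'a and Recupero \cite[Theorem 3.3]{KopRec16}. Their later
paper \cite{KopRec23} allows prox-regular sets but is limited to continuous
inputs, and we know of no other proof of the general theorem. Our purpose is
to give a much shorter one.

It is useful to recall how the earlier arguments work. Krej\v{c}\'{\i}
observed that for absolutely continuous $u$ the vectors $x'$ and $y'$ are
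orthogonal, so that the function $w:=y-x$ satisfies $\norm{w'}=\norm{u'}$
(cf. \cite[Proposition 3.9]{Kre96}). This identity turns weak convergence of
the derivatives into strong convergence, by a lemma on $L^1$ which is
reproduced in \cite[Section 2]{KreMonRec}. In order to use it for $\BV$
inputs, both \cite{KopRec16} and \cite{KopRec23} reduce the problem to a
Lipschitz one. Jumps make this reduction delicate, because filling them with
segments changes the output \cite{Rec11}. In \cite{KopRec16} they are filled
with special geodesics in the space of convex sets, taken from \cite{Rec16}.
One must then study the resulting sweeping process, whose driving set no
longer has constant shape, prove that the reparametrizations converge, and
return to the original time by a weak compactness theorem for vector measures.

We keep Krej\v{c}\'{\i}'s function $w$ and, as in \cite{KopRec16}, we control
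individual jumps by uniform convergence. The reduction and the weak
convergence arguments, however, can both be dispensed with. Differentiating
with respect to a measure, we see directly that $\tv{\D w}\le\tv{\D u}$, with
equality outside a countable set. If the data converge, the parallelogram law
and the lower semicontinuity of the variation then give
\begin{equation}\label{key-intro}
  \limsup_{n\to\infty}\V(w_n-w,[0,T])^2
  \le4\bigl(\tv{\D u}(U)^2-\tv{\D w}(U)^2\bigr)
\end{equation}
whenever $U$ is obtained by removing finitely many points from $\opint{0,T}$.
The right hand side tends to zero as the removed points exhaust the countable
set, and the theorem follows. The only result on sweeping processes that we
quote is Moreau's existence and uniqueness theorem, which serves to define
$\Pl$.

Section \ref{S:prel} collects classical facts about $\BV$ functions, and
Section \ref{S:statement} contains the precise statement. The two estimates
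that we need are derived in Section \ref{S:estimates}, and
\eqref{key-intro} is proved in Section \ref{S:proof}.

\section{Preliminaries}\label{S:prel}

Throughout the paper $0<T<\infty$ and $\HH$ is a real Hilbert space, possibly
nonseparable, with inner product $\ip{\cdot}{\cdot}$ and norm $\norm{\cdot}$.
The letters $\mu$ and $\nu$ denote finite positive Borel measures on $[0,T]$.
For vector measures and the Bochner integral see \cite{DieUhl77,Din67}.

\subsection{Functions of bounded variation}

The variation of $f:[0,T]\to\HH$ on an interval $J\subseteq[0,T]$ is
\[
  \V(f,J):=\sup\Bigl\{\sum_{j=1}^m\norm{f(t_j)-f(t_{j-1})}\ :\
  t_0<\dots<t_m,\ t_j\in J\Bigr\},
\]
and we abbreviate $\V(f):=\V(f,[0,T])$. The space $\BVr$ of right continuous
functions with $\V(f)<\infty$ carries the \emph{$\BV$-norm}
\[
  \norm{f}_{\BV}:=\norm{f}_\infty+\V(f).
\]
We agree that $f(0-):=f(0)$ and $f(T+):=f(T)$.

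\subsection{Differential measures}

The differential measure of $f\in\BVr$ is the $\HH$-valued Borel measure
$\D f$ determined by $\D f([s,t])=f(t)-f(s-)$ for $s\le t$. Its total
variation measure $\tv{\D f}$ has mass $\V(f)$ and satisfies
\[
  \tv{\D f}(\{t\})=\norm{f(t)-f(t-)},\qquad
  \tv{\D f}(\opint{s,t})=\V(f,\opint{s,t}).
\]
Consequently, if $F\subseteq[0,T]$ is a finite set containing $0$ and $T$, if
$U:=[0,T]\setminus F$, and if $f_n,f\in\BVr$ with $f_n\to f$ uniformly, then
\begin{equation}\label{lsc}
  \lim_{n\to\infty}\tv{\D(f_n-f)}(F)=0,\qquad
  \liminf_{n\to\infty}\tv{\D f_n}(U)\ge\tv{\D f}(U).
\end{equation}
The second relation holds because $U$ is a finite union of disjoint open
intervals, on each of which the variation is a supremum of finite sums
depending continuously on the function.

If $\tv{\D f}\ll\nu$, the Radon--Nikodym theorem, which is valid in every
Hilbert space, provides a density $\dot f\in L^1(\nu;\HH)$ with
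\[
  \D f=\dot f\,\nu,\qquad \tv{\D f}=\norm{\dot f}\,\nu .
\]
A dot will always denote the density with respect to the measure called $\nu$.
The next two rules of calculus are classical (cf. \cite{Mor77,MorVal87}). We
include their proofs for completeness.

\begin{Prop}\label{P:calculus}
Let $f\in\BVr$ and $\tv{\D f}\ll\nu$. Set $\ell(t):=\nu([0,t])$, and let $A$
be the countable set of atoms of $\nu$.
\begin{itemize}
\item[(i)] For every $t\in[0,T]$ we have
$\norm{f(t)}^2\le\norm{f(0)}^2+2\int_{[0,t]}\ip{f}{\dot f}\de\nu$.
\item[(ii)] For $\nu$-a.e. $t\notin A$ we have $0<t<T$, $\ell(s)\ne\ell(t)$
for all $s\ne t$, and
\[
  \dot f(t)=\lim_{s\to t}\frac{f(s)-f(t)}{\ell(s)-\ell(t)} .
\]
\end{itemize}
\end{Prop}

\begin{proof}
(i) The function $\ip{\dot f(r)}{\dot f(s)}$ is symmetric in $(r,s)$ and
nonnegative on the diagonal. Hence its integral over $[0,t]^2$ is at most
twice its integral over $\{r\le s\le t\}$. By Fubini's theorem this reads
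\[
  \norm{f(t)-f(0)}^2\le2\int_{[0,t]}\ip{f(s)-f(0)}{\dot f(s)}\de\nu(s).
\]
Now add $\norm{f(0)}^2+2\ip{f(0)}{f(t)-f(0)}$ to both sides.

(ii) For $0<\sigma\le\ell(T)$ let $\tau(\sigma):=\min\{t:\ell(t)\ge\sigma\}$.
Since $\tau(\sigma)\le t$ if and only if $\sigma\le\ell(t)$, the map $\tau$
carries Lebesgue measure to $\nu$, and
\[
  f=G\circ\ell,\qquad\text{where }
  G(\sigma):=f(0)+\int_0^\sigma\dot f(\tau(\rho))\de\rho .
\]
By Lebesgue's differentiation theorem, $G'=\dot f\circ\tau$ outside a Borel
set $N$ of Lebesgue measure zero. We add to $N$ the points $0$, $\ell(T)$, and
the countably many values that $\ell$ takes more than once. If $t\notin A$ and
$\ell(t)\notin N$, then $\ell$ is continuous at $t$ and $\tau(\ell(t))=t$, so
all the assertions hold at $t$. It remains to consider
$E:=\{t\notin A:\ell(t)\in N\}$. For $t=\tau(\sigma)$ we have
$\ell(t)-\nu(\{t\})\le\sigma\le\ell(t)$. Thus $\tau^{-1}(E)\subseteq N$, and
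$\nu(E)=0$.
\end{proof}

\section{Statement of the main result}\label{S:statement}

From now on $\Z$ is a nonempty closed convex subset of $\HH$. For the moving
set $u(t)-\Z$, Moreau's theorem \cite[Propositions 3a and 3b]{Mor77} takes the
following form.

\begin{Thm}\label{T:Moreau}
For every $z_0\in\Z$ and $u\in\BVr$ there is exactly one $y\in\BVr$ such that,
with $x:=u-y$ and for some $\mu$ and $v\in L^1(\mu;\HH)$,
\begin{gather}
  x([0,T])\subseteq\Z,\qquad x(0)=z_0,\qquad \D y=v\mu,\label{constraint}\\
  \sup_{z\in\Z}\,\ip{z-x(t)}{v(t)}\le0
  \qquad\text{for $\mu$-a.e. $t\in[0,T]$}.\label{VI-mu}
\end{gather}
\end{Thm}

\begin{Def}
The \emph{play operator} with characteristic $\Z$ is given by
$\Pl(z_0,u):=y$, where $y$ is the function of Theorem \ref{T:Moreau}.
\end{Def}

Condition \eqref{VI-mu} says that $-v(t)$ belongs to the normal cone of
$u(t)-\Z$ at $y(t)$, so this is the operator of
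\cite[Definition 3.1]{KopRec16}. The result to be proved is
\cite[Theorem 3.3]{KopRec16}:

\begin{Thm}\label{T:main}
Let $z_0,z_{0,n}\in\Z$ and $u,u_n\in\BVr$. If $z_{0,n}\to z_0$ and
$\norm{u_n-u}_{\BV}\to0$ as $n\to\infty$, then
\[
  \norm{\Pl(z_{0,n},u_n)-\Pl(z_0,u)}_{\BV}\to0 .
\]
\end{Thm}

\begin{Rem}
The left continuous version \cite[Theorem 3.4]{KopRec16} is a consequence.
There $u$ and $y$ are left continuous, $\D y([s,t])=y(t+)-y(s)$, and $x(t+)$
replaces $x(t)$ in \eqref{VI-mu}. For a left continuous $f$ of bounded
variation, define a right continuous $\hat f$ on $[-1,T]$ by
$\hat f(t):=f(0)$ for $t<0$ and $\hat f(t):=f(t+)$ for $t\ge0$. Since
$f(t)=\hat f(t-)$ on $[0,T]$, the linear map $f\mapsto\hat f$ preserves the
$\BV$-norm and the differential measure. Hence $\hat y=\Pl(z_0,\hat u)$ on
$[-1,T]$, and it suffices to apply Theorem \ref{T:main} on that interval.
\end{Rem}

\section{Two estimates for $\Pl$}\label{S:estimates}

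With the notation of Theorem \ref{T:Moreau}, we say that $\nu$ is
\emph{adapted} to $(z_0,u)$ if $\nu\ge\tv{\D u}+\mu$. Two pairs of data always
have a common adapted measure, since we can take a sum. If $\nu$ is adapted,
then $u$, $y$ and $x$ have densities with respect to $\nu$, and
$\dot y=\frac{\mathrm{d}\mu}{\mathrm{d}\nu}\,v$. Multiplying \eqref{VI-mu} by
$\frac{\mathrm{d}\mu}{\mathrm{d}\nu}\ge0$ we obtain
\begin{equation}\label{VI}
  \sup_{z\in\Z}\,\ip{z-x(t)}{\dot y(t)}\le0
  \qquad\text{for $\nu$-a.e. $t\in[0,T]$}.
\end{equation}
The first lemma is Krej\v{c}\'{\i}'s orthogonality argument, carried out with
$\nu$ in place of Lebesgue measure.

\begin{Lem}\label{L:w}
Let $y=\Pl(z_0,u)$ and $w:=2y-u$. Then $\tv{\D w}\le\tv{\D u}$, and these two
measures coincide outside a countable set $A$. In particular
$\V(y)\le\V(u)$.
\end{Lem}

\begin{proof}
Let $\nu$ be adapted, and let $\ell$ and $A$ be as in Proposition
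\ref{P:calculus}. From $u=y+x$ and $w=y-x$ we get
\[
  \norm{\dot u}^2-\norm{\dot w}^2=4\ip{\dot x}{\dot y}.
\]
So we have to show that $\ip{\dot x}{\dot y}$ is nonnegative on $A$ and
vanishes $\nu$-a.e. outside $A$.

If $t\in A$, then the inequality in \eqref{VI} holds at $t$. The point
$z=x(t-)=x(t)-\nu(\{t\})\dot x(t)$ belongs to the closed set $\Z$, and
therefore $\ip{\dot x(t)}{\dot y(t)}\ge0$.

For $\nu$-a.e. $t\notin A$, Proposition \ref{P:calculus}(ii) applies to $x$,
and \eqref{VI} gives
\[
  \ip{x(s)-x(t)}{\dot y(t)}\le0\qquad\forall s\in[0,T].
\]
Divide by $\ell(s)-\ell(t)$, which has the sign of $s-t$. Letting $s\to t$
from the right and from the left, we find $\ip{\dot x(t)}{\dot y(t)}=0$.

The last assertion follows from $y=(u+w)/2$.
\end{proof}

\begin{Rem}
The set $A$ cannot be omitted. If $\HH=\R$, $\Z=[-1,1]$, $z_0=0$, and $u$ is a
step function with a single jump from $0$ to $2$, then $y=u/2$ and $w=0$.
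\end{Rem}

The second lemma is the usual monotonicity estimate in the uniform norm
(cf. \cite[Proposition 2g]{Mor77}).

\begin{Lem}\label{L:unif}
If $y_i=\Pl(z_{0,i},u_i)$ for $i=1,2$, then
\[
  \norm{y_1-y_2}_\infty^2\le\norm{y_1(0)-y_2(0)}^2
  +2\norm{u_1-u_2}_\infty\bigl(\V(u_1)+\V(u_2)\bigr).
\]
\end{Lem}

\begin{proof}
Let $\nu$ be adapted to both pairs of data, and put $x_i:=u_i-y_i$ and
$f:=y_1-y_2$. Take $z=x_2(t)$ in \eqref{VI} for $y_1$, and $z=x_1(t)$ in
\eqref{VI} for $y_2$. The sum of the two inequalities is
$\ip{x_1-x_2}{\dot f}\ge0$, that is,
$\ip{f}{\dot f}\le\ip{u_1-u_2}{\dot f}$ $\nu$-a.e. By Proposition
\ref{P:calculus}(i),
\[
  \norm{f}_\infty^2\le\norm{f(0)}^2+2\norm{u_1-u_2}_\infty\V(f),
\]
and $\V(f)\le\V(u_1)+\V(u_2)$ by Lemma \ref{L:w}.
\end{proof}

\section{Proof of the main Theorem}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $y:=\Pl(z_0,u)$, $y_n:=\Pl(z_{0,n},u_n)$, $w:=2y-u$, and $w_n:=2y_n-u_n$.
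The sequence $\V(u_n)$ is bounded and $y_n(0)=u_n(0)-z_{0,n}\to y(0)$, so by
Lemma \ref{L:unif} we have $y_n\to y$ and $w_n\to w$ uniformly. As
$2(y_n-y)=(w_n-w)+(u_n-u)$, it remains to prove that $\V(w_n-w)\to0$.

Let $F\subseteq[0,T]$ be a finite set containing $0$ and $T$, and let
$U:=[0,T]\setminus F$. For fixed $n$, take $\nu$ adapted to both $(z_0,u)$ and
$(z_{0,n},u_n)$. By Lemma \ref{L:w}, $\norm{\dot w}$ and $\norm{\dot w_n}$ are
both at most $\norm{\dot u}+\norm{\dot u_n-\dot u}$ $\nu$-a.e. By the
parallelogram law, the vector
$(\norm{\dot w_n-\dot w},\norm{\dot w_n+\dot w})\in\R^2$ therefore has
Euclidean length
\[
  \bigl(2\norm{\dot w_n}^2+2\norm{\dot w}^2\bigr)^{1/2}
  \le2\bigl(\norm{\dot u}+\norm{\dot u_n-\dot u}\bigr).
\]
We integrate this vector over $U$ with respect to $\nu$. The length of the
integral is at most the integral of the length, hence
\begin{equation}\label{parallelogram}
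  \tv{\D(w_n-w)}(U)^2+\tv{\D(w_n+w)}(U)^2
  \le4\bigl(\tv{\D u}(U)+\V(u_n-u)\bigr)^2 .
\end{equation}
This inequality no longer involves $\nu$, and we let $n\to\infty$. Since
$w_n\to w$ and $w_n+w\to2w$ uniformly, \eqref{lsc} yields
\[
  \lim_{n\to\infty}\tv{\D(w_n-w)}(F)=0,\qquad
  \liminf_{n\to\infty}\tv{\D(w_n+w)}(U)\ge2\tv{\D w}(U).
\]
Together with \eqref{parallelogram}, these relations give
\[
  \limsup_{n\to\infty}\V(w_n-w)^2
  \le4\bigl(\tv{\D u}(U)^2-\tv{\D w}(U)^2\bigr).
\]
Finally, let $A$ be the countable set given by Lemma \ref{L:w} for $(z_0,u)$,
and let $F$ run through an increasing sequence of finite sets with union
$A\cup\{0,T\}$. Then $U$ decreases to $\opint{0,T}\setminus A$, where the
finite measures $\tv{\D u}$ and $\tv{\D w}$ coincide. The right hand side thus
tends to $0$, while the left hand side does not depend on $F$. Hence
$\V(w_n-w)\to0$.
\end{proof}

\end{document}
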